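# Transverse Instability Sets the Lifetime and Width of Scars on Invariant Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry creates invariant manifolds in the phase space of interacting identical particles. We prove that a wave packet launched on such a manifold stays near it, up to errors $O(\hbar^\infty)$, for any fixed fraction of the time $|\log\hbar|/2\Lambda$. Here $\Lambda$ is the largest *transverse* Lyapunov exponent. The chaos inside the manifold does not enter, so this time can exceed the Ehrenfest time by an arbitrarily large factor. The manifold carries quasimodes of width $c\hbar/|\log\hbar|$ for every $c>\pi\Lambda$, in every symmetry sector. A lower bound, again in terms of transverse rates only, shows that the constant $\pi\Lambda$ cannot be improved in general. The existence results apply to the four-body Hamiltonian of Papenbrock, Seligman and Weidenmüller.

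---

Scars were first seen along unstable periodic orbits [1]. Papenbrock, Seligman and Weidenmüller [2] argued that in systems of identical particles an entire invariant manifold can act in the same way. They computed long-lived wave packets on a manifold of a four-body system that is strongly chaotic inside and weakly unstable outside. Their computation linearized the transverse motion, and it left open whether the effect occurs in every representation of the permutation group. Related numerical evidence exists for billiards and Bose–Hubbard systems [3].

Rigorous work has dealt with other regimes. Following Vergini and Schneider [4], Eswarathasan and Nonnenmacher [5] built quasimodes of width close to $\pi\lambda\hbar/|\log\hbar|$ on an orbit with exponent $\lambda$, in two degrees of freedom. Eswarathasan and Silberman [6] did the same for totally geodesic submanifolds of hyperbolic manifolds. There the variables separate exactly and all rates coincide, and they identify the loss of separation as the obstacle to a general result. The constructions in [7] follow one trajectory and stop at the Ehrenfest time, which is fixed by the largest exponent in any direction. Taboada [8] treats manifolds whose transverse rates are more than three times the internal ones. The regime of [2] is the opposite one: the packet spreads over the manifold long before it leaves it.

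This Letter treats that regime, with no separation of variables and no hyperbolicity assumption. We first define the manifold and its transverse exponent. We then bound the lifetime of wave packets, construct scar states in all symmetry sectors, and prove a lower bound for their width.

We consider
$$H=-\tfrac12\hbar^2\Delta+V(q),\qquad q\in\mathbb R^n .$$
The potential is smooth and nonnegative, and all its derivatives are $O(\langle q\rangle^d)$ for one fixed $d$, where $\langle q\rangle=1+|q|$. Let $G\subset O(n)$ be a compact group, possibly trivial, that preserves $V$. We write $h$ for the classical Hamiltonian, $\Phi_t$ for its flow, $U(t)=e^{-itH/\hbar}$ and $\ell=|\log\hbar|$. All statements are for small $\hbar$, and $L$ denotes a quantity bounded by a power of $\ell$.

The system of [2] has four particles in the plane, symmetry $S_4\times O(2)$, and
$$V=16\sum_i|\mathbf r_i|^4-\sum_{i<j}|\mathbf r_i-\mathbf r_j|^4. \tag{1}$$
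The map $(\mathbf r_i)\mapsto(\mathbf r_i-\mathbf r_j)$ from $\mathbb C^4$ to $\mathbb C^6$ has norm at most 2 for both the Euclidean and the maximum norms. By Riesz–Thorin interpolation the same holds for the 4-norms, so $V\ge0$.

***The invariant manifold.*** Let $F\subset\mathbb R^n$ be a subspace of dimension $k\ge1$ and codimension $m\ge1$. Write $q=(x,y)$ with $x\in F$ and $y\perp F$, and assume
$$\partial_yV(x,0)=0 .$$
This holds whenever $F$ is the fixed set of a group of orthogonal symmetries of $V$, because the gradient at a fixed point is itself fixed. Put $z=(x,p_x)$ and $w=(y,p_y)$. Then $\Sigma=\{w=0\}$ is invariant. We fix a bounded open energy interval $I$ such that $\Sigma_I=\Sigma\cap h^{-1}(I)$ is nonempty.

For (1), write $\mathbf r_i=\mathbf s_0\pm\mathbf s_1\pm\mathbf s_2\pm\mathbf s_3$, with signs $(+++)$, $(+--)$, $(--+)$, $(-+-)$ for $i=1,\dots,4$. Expanding gives
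$$\frac V{64}=|\mathbf s_0|^4+2|\mathbf s_0|^2\sum_{j=1}^3|\mathbf s_j|^2+\sum_{\rm cyc}\Big[|\mathbf s_2|^2|\mathbf s_3|^2-2(\mathbf s_2\cdot\mathbf s_3)^2+4(\mathbf s_0\cdot\mathbf s_1+\mathbf s_2\cdot\mathbf s_3)^2\Big], \tag{2}$$
where the last sum runs over cyclic permutations of $1,2,3$. The rectangles of [2] are $\mathbf s_1=(x_1,0)$, $\mathbf s_2=(0,x_2)$, $\mathbf s_0=\mathbf s_3=0$. They form the fixed set of the two axis reflections, each combined with a relabelling of the particles. Here $k=2$, $m=6$, and $V=64x_1^2x_2^2$ on $F$.

***Transverse stability.*** On $\Sigma$ the matrix $D\Phi_t(z)$ is block diagonal. Let $M_t(z)$ be the block acting on $w$. Our only dynamical assumption is that, for some $C,\lambda'>0$,
$$\|D\Phi_t(z)\|\le C\langle z\rangle^Ce^{\lambda'|t|}\qquad(z\in\Sigma_I,\ t\in\mathbb R). \tag{3}$$
This is automatic if $\Sigma_I$ is bounded. The *transverse exponent* $\Lambda\ge0$ is the infimum of the rates for which $M_t(z)$ satisfies a bound of the form (3).

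For (1) the set $\Sigma_I$ is unbounded, so we check (3). At a rectangle, the second-order part of (2) splits into four binary quadratic forms. In the variables $(s_{11},s_{22})$, $(s_{12},s_{21})$ and $(s_{31},s_{02})$ their matrices are
$$\begin{pmatrix}x_2^2&2x_1x_2\\2x_1x_2&x_1^2\end{pmatrix},\quad
\begin{pmatrix}3x_2^2&2x_1x_2\\2x_1x_2&3x_1^2\end{pmatrix},\quad
\begin{pmatrix}3x_1^2+x_2^2&4x_1x_2\\4x_1x_2&2x_1^2+6x_2^2\end{pmatrix}.$$
The fourth, in $(s_{32},s_{01})$, is the third with $x_1$ and $x_2$ exchanged. The linearized equation is $\ddot u=-32(\mathcal D+\mathcal O)u$, with diagonal part $\mathcal D\ge0$ and off-diagonal part $\mathcal O$.

Energy conservation bounds $x_1x_2$ and the velocities. Hence $\mathcal O$ is bounded and $|\dot{\mathcal D}|\le C(1+\mathcal D)$ entrywise. The quantity $Q=|\dot u|^2+|u|^2+32\,u\cdot\mathcal Du$ therefore satisfies $|\dot Q|\le CQ$. This proves (3).

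A second example shows that $\Lambda$ can be arbitrarily small compared with the internal exponent. Take $N$ particles in a confining trap $V_1$, with a radial pair potential whose Hessian at the origin is $\omega^2\mathbb 1$. Let $F$ be the set where all positions coincide. The motion on $\Sigma$ is $\ddot{\mathbf r}=-\nabla V_1(\mathbf r)$, which does not depend on $N$ or $\omega$. Each transverse mode obeys $\ddot u=-(N\omega^2+V_1''(\mathbf r(t)))u$.

Fix a range of energies per particle, and let $C_2$ and $C_3$ bound $V_1''$ and its time derivative along these orbits. Differentiating $|\dot u|^2+u\cdot(N\omega^2+V_1'')u$ gives, for $N\omega^2>C_2$,
$$\Lambda\le\frac{C_3}{2(N\omega^2-C_2)}. \tag{4}$$

***Lifetime of wave packets.*** Let $g_\zeta$ be the standard coherent state at the phase-space point $\zeta$, and set
$$P_\Omega=(2\pi\hbar)^{-n}\int_\Omega|g_\zeta\rangle\langle g_\zeta|\,d\zeta .$$
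We say that $\psi$ *lives in* $\Omega$ if its Husimi weight outside $\Omega$, namely $\langle\psi,P_{\Omega^c}\psi\rangle$, is $O(\hbar^\infty)$. The square root of this weight is a seminorm bounded by $\|\psi\|$. Since $0\le P_{\Omega^c}\le1$, such a state satisfies $\psi=P_\Omega\psi+O(\hbar^\infty)$. For sets of states, all bounds are meant uniformly.

A unit vector is *launched on the manifold* if, for a fixed compact $Z\subset\Sigma_I$ and every $\varepsilon>0$, it lives in $G\cdot(Z\times\{|w|\le\hbar^{1/2-\varepsilon}\})$. A coherent state centered on $\Sigma_I$ is an example. For $0<\theta<1$ define the tube
$$\mathcal T=G\cdot(\Sigma_I\times\{|w|\le r\}),\qquad r=\hbar^{(1-\theta)/2}.$$

**Theorem 1.** *Let $\lambda>\Lambda$ and $T=\theta\ell/2\lambda$. If $\varphi$ is launched on the manifold, then $U(t)\varphi$ lives in $\mathcal T$ for all $|t|\le T$.*

If the internal exponent is $\lambda_\parallel>0$, the Ehrenfest time is $\ell/2\lambda_\parallel$. Theorem 1 reaches almost $\lambda_\parallel/\Lambda$ times further. In example (4) this factor grows at least like $N\omega^2$.

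The proof follows coherent states only over a short logarithmic step, and then expands the result in coherent states again. Each new expansion loses track of the position along $\Sigma$, but it hardly changes the distance from $\Sigma$.

**Lemma.** *Fix $\lambda_0>\Lambda$ and $\gamma,\varepsilon\in(0,\frac12)$. Let $\delta>0$ be small and $\tau=\delta\ell$. For $\zeta=(z,w)$ with $z\in\Sigma_I$, $|z|\le\ell^2$, $|w|\le\hbar^\gamma$, and for $|t|\le\tau$:*

*(a) $\Phi_t\zeta$ is within $\hbar^{\gamma/2}$ of $(\Phi_tz,0)$, and its $w$-component is at most $Le^{\lambda_0\tau}|w|$;*

*(b) $U(t)g_\zeta$ lives in the ball of radius $\hbar^{1/2-\varepsilon}$ about $\Phi_t\zeta$.*

*Proof.* Put $A=\hbar^{-2\lambda'\delta}$ and take $\delta$ so small that $A^8\le\hbar^{-\min(\gamma,\varepsilon)}$. Speeds on $\Sigma_I$ are bounded, so $|\Phi_tz|\le L$. By (3), the linearized flow along this orbit has norm at most $A$.

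Let $e(t)=\Phi_t\zeta-(\Phi_tz,0)$. As long as $|e|\le2A|w|$, Duhamel's formula gives
$$e(t)=(0,M_t(z)w)+O(LA^3|w|^2).$$
The remainder is at most $\hbar^{\gamma/2}|w|$. By continuity the bound on $e$ persists up to $|t|=\tau$, and (a) follows. The Hessians of $V$ along the two orbits differ by $O(LA|w|)$. Duhamel's formula then also gives $\|D\Phi_t(\zeta)\|\le2A$.

For (b) we use the expansion of Hagedorn and of Combescure and Robert [9]. Let $q_t$ be the position of $\Phi_t\zeta$ and $X=(q-q_t)/\sqrt\hbar$. After the classical phase is removed, the wave function solves
$$i\partial_tu=(H^{(2)}_t+W_t)u,\qquad H^{(2)}_t=\tfrac12\big(-\Delta_X+X\cdot V''(q_t)X\big).$$
Here $\hbar W_t$ is $V(q_t+\sqrt\hbar X)$ minus its Taylor polynomial of degree two.

The propagator $S_t$ of $H^{(2)}_t$ transforms $(X,-i\nabla_X)$ by the matrix $D\Phi_t(\zeta)$. In the interaction picture, the Taylor term of $W_t$ of degree $j\ge3$ is thus a polynomial in $(X,-i\nabla_X)$ with coefficients $O(L\hbar^{j/2-1}A^j)$. These are $O(\hbar^{(j-2)/4})$, even after integration in time.

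Truncate the Taylor series at degree $J+2$ and the Dyson series at order $J$. The result $u_J$ is $S_t$ applied to a Gaussian times a polynomial of fixed degree with bounded coefficients. The Taylor remainder is at most $L\hbar^{(J+1)/2}\langle X\rangle^{J+3+d}$. So $u_J$ solves the equation up to $O(\hbar^{J/4-C})$ in norm, with $C$ independent of $J$. By unitarity, $u-u_J$ obeys a bound of the same form.

The Husimi moments of $u_J$ of order $2j$, in the scaled variables, are $O(A^{2j})$. Its weight outside the ball of radius $A^2$ is therefore $O(A^{-2j})$ for every $j$. Since $J$ is arbitrary and $\sqrt\hbar A^2\le\hbar^{1/2-\varepsilon}$, (b) follows. ∎

*Proof of Theorem 1.* Choose $\Lambda<\lambda_0<\lambda_1<\lambda$ and $\gamma=(1-\theta)/2$. Take $\varepsilon$ and then $\delta$ so small that the Lemma applies and
$$\varepsilon+\lambda_1\delta<\tfrac12\theta(1-\lambda_1/\lambda).$$
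The radii $r_j=\hbar^{1/2-\varepsilon}e^{j\lambda_1\tau}$ are then at most $r$ whenever $j\tau\le T+\tau$. The number of such $j$ is bounded independently of $\hbar$.

Put $Z_0=Z$, and let $Z_{j+1}$ be the $\hbar^{\gamma/3}$-neighborhood in $\Sigma$ of $\bigcup_{|t|\le\tau}\Phi_tZ_j$. Each step changes positions by $O(\ell)$ and energies by $O(L\hbar^{\gamma/3})$. Hence $Z_j\subset\Sigma_I\cap\{|z|\le C\ell\}$. Set $\Omega_j=G\cdot(Z_j\times\{|w|\le r_j\})$.

Suppose that $\psi$ lives in $\Omega_j$ and $\|\psi\|\le1$. Then
$$U(t)\psi=(2\pi\hbar)^{-n}\int_{\Omega_j}\langle g_\zeta,\psi\rangle\,U(t)g_\zeta\,d\zeta+O(\hbar^\infty).$$
We have $Le^{\lambda_0\tau}r_j+\hbar^{1/2-\varepsilon}\le r_{j+1}$. By the Lemma and $G$-covariance, every $U(t)g_\zeta$ in the integral lives in $\Omega_{j+1}$ for $|t|\le\tau$. The integration costs only a fixed power of $\hbar$, so $U(t)\psi$ lives in $\Omega_{j+1}$ too. Induction on $j$ finishes the proof. ∎

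***Scar states.*** We now turn long lifetimes into small energy widths.

**Theorem 2.** *Let $c>\pi\Lambda/\theta$. Let $\mathcal W$ be a space of dimension $D\ge1$ whose unit vectors are launched on the manifold. There are an energy $E\in I$, depending on $\hbar$, and a nonzero space $\mathcal S$ of dimension at least $c_1D\hbar/\ell$, with $c_1>0$ independent of $\hbar$, whose unit vectors $\psi$ live in $\mathcal T$ and satisfy*
$$\|(H-E)\psi\|\le c\,\hbar/\ell .$$
*If $\mathcal W$ lies in a symmetry sector, so does $\mathcal S$. If a phase-space set $\mathcal B$ satisfies $(2\pi\hbar)^{-n}\operatorname{vol}\mathcal B\le\hbar^{2\alpha}D$ for a fixed $\alpha>0$, one can also require $\langle\psi,P_{\mathcal B}\psi\rangle=O(\hbar^\alpha)$.*

Taking $\theta$ close to 1 gives every constant $c>\pi\Lambda$.

*Proof.* Choose $\lambda>\Lambda$ and $\eta>0$ with $(1+\eta)(\pi\lambda/\theta)^2\le c^2$. With $T$ as in Theorem 1, put $\Gamma=\pi\hbar/2T=\pi\lambda\hbar/\theta\ell$. We use the window $\chi(t)=\cos(\pi t/2T)$ of [4,5] and define
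$$\psi_E=\int_{-T}^T\chi(t)\,e^{iEt/\hbar}U(t)\varphi\,dt,\qquad\varphi\in\mathcal W .$$
By Theorem 1, $\psi_E$ lives in $\mathcal T$. Since $\chi(\pm T)=0$, applying $H-E$ replaces $\chi$ by $-i\hbar\chi'$.

The overlaps $\langle\varphi,U(t)\varphi\rangle$ are unknown beyond the Ehrenfest time. We avoid them by integrating over $E$, in the spirit of Bony, Burq and Ramond [7]. For $\|\varphi\|=1$, Plancherel's theorem gives
$$\int\|\psi_E\|^2dE=2\pi\hbar T,\qquad\int\|(H-E)\psi_E\|^2dE=2\pi\hbar T\,\Gamma^2, \tag{5}$$
$$\int\langle\psi_E,P_{\mathcal B}\psi_E\rangle\,dE=2\pi\hbar\int_{-T}^T\chi^2\,\langle U(t)\varphi,P_{\mathcal B}U(t)\varphi\rangle\,dt . \tag{6}$$
Summed over an orthonormal basis of $\mathcal W$, the last matrix element is at most $\operatorname{Tr}P_{\mathcal B}\le\hbar^{2\alpha}D$. If no set is prescribed, take $\mathcal B$ empty.

Consider the Hermitian form on $\mathcal W$
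$$\mathcal Q_E(\varphi)=(1+\eta)\Gamma^2\|\psi_E\|^2-\|(H-E)\psi_E\|^2-\Gamma^2\hbar^{-\alpha}\langle\psi_E,P_{\mathcal B}\psi_E\rangle .$$
By (5) and (6),
$$\int\operatorname{Tr}\mathcal Q_E\,dE\ge2\pi\hbar T\Gamma^2D\,(\eta-\hbar^\alpha).$$

Energies outside $I$ do not matter. For bounded $\zeta$ we have $\|(H-h(\zeta))^jg_\zeta\|=O(\hbar^{j/2})$ for all $j$. So the spectral measure of a launched state has mass $O(\hbar^\infty)$ outside a compact subinterval of $I$. The function $E\mapsto\|\psi_E\|^2$ is this measure smoothed on the scale $\hbar/T$. The contribution of $E\notin I$ is therefore at most $o(\hbar T\Gamma^2D)$, and some $E\in I$ satisfies
$$\operatorname{Tr}\mathcal Q_E\ge\pi\eta\,\hbar T\Gamma^2D/|I| .$$

Every eigenvalue of $\mathcal Q_E$ is at most $4(1+\eta)\Gamma^2T^2$. Those below $\hbar\Gamma^2$ contribute at most $\hbar\Gamma^2D$ to the trace, which is negligible because $T\to\infty$. Hence at least $c_1D\hbar/\ell$ eigenvalues, and at least one, are $\ge\hbar\Gamma^2$. On the span of their eigenvectors,
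$$(1+\eta)\Gamma^2\|\psi_E\|^2\ge\|(H-E)\psi_E\|^2+\Gamma^2\hbar^{-\alpha}\langle\psi_E,P_{\mathcal B}\psi_E\rangle+\hbar\Gamma^2\|\varphi\|^2 .$$
Let $\mathcal S$ be the image of this span under $\varphi\mapsto\psi_E$. The first two terms on the right give the stated bounds. The third shows that the map is injective and that normalization costs only a power of $\hbar$. The map is a function of $H$, so it preserves symmetry sectors. ∎

***Symmetry sectors and periodic orbits.*** A sector is a nonzero isotypic component of $L^2(\mathbb R^n)$ under $G$.

**Corollary.** *(i) Every sector contains states launched on the manifold, so Theorems 1 and 2 hold in it with the same $\Lambda$.*

*(ii) If $G$ is finite, every irreducible representation occurs, and in each sector one can achieve $\dim\mathcal S\ge c_2\hbar^{1-k}/\ell$ with $c_2>0$.*

*(iii) In (ii), let $\mathcal C$ be a compact two-dimensional surface, such as a family of periodic orbits parametrized by energy. If $m\theta<2\beta(k-1)$, one can also require the Husimi weight within $\hbar^\beta$ of $\mathcal C$ to tend to zero.*

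*Proof.* (i) Polynomials times $e^{-|q|^2}$ are dense, and the projection onto a sector preserves this class. So the sector contains $\mathcal P(q)e^{-|q|^2}$ for some polynomial $\mathcal P\neq0$. Choose $q_0\in F\setminus\{0\}$ and $\sigma\in\mathbb R$ with $h(q_0,\sigma q_0)\in I$, and put
$$\varphi(q)=\mathcal P(q)\,e^{i\sigma|q|^2/2\hbar}\int_Ge^{-|q-gq_0|^2/2\hbar}\,dg .$$
The factor multiplying $\mathcal P$ is invariant, so $\varphi$ lies in the sector. It is a superposition of Gaussian packets of width $\sqrt\hbar$ centered on the $G$-orbit of $(q_0,\sigma q_0)$, times a polynomial. The integrand is positive, and integrating $|\varphi|^2$ over $|q-q_0|\le\sqrt\hbar$ gives $\|\varphi\|\ge\hbar^C$. Thus $\varphi/\|\varphi\|$ is launched on the manifold.

(ii) Let $G_F$ be the subgroup that fixes $F$ pointwise. Choose $(x_0,p_0)\in\Sigma_I$ with $x_0$ fixed by no element outside $G_F$. Choose $y_0\perp F$ fixed by no nontrivial element of $G_F$. Consider
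$$u(x)\,e^{ip\cdot x/\hbar}f(y/\sqrt\hbar),$$
where $u$ and $f$ are smooth bumps supported close to $x_0$ and $y_0$. Let $u=1$ on a cube of side $a_0$, and let $p$ run over the points of $(2\pi\hbar/a_0)\mathbb Z^k$ in a small ball about $p_0$.

These functions are orthogonal on the cube. They therefore span a space of launched states of dimension comparable to $\hbar^{-k}$. The $G$-translates of any element of this space have disjoint supports. So the projection onto an irreducible representation of dimension $d_0$ multiplies every norm by $d_0/\sqrt{|G|}$. Apply Theorem 2 to the projected space.

(iii) Let $\mathcal B$ be the part of $\mathcal T$ within $\hbar^\beta$ of $\mathcal C$. Its volume is $O(\hbar^{2\beta(k-1)}r^{2m})$. Hence $\hbar^{-n}\operatorname{vol}\mathcal B=O(\hbar^{2\beta(k-1)-m\theta}D)$, and the last clause of Theorem 2 applies. ∎

For (1), part (i) covers bosons, fermions and mixed symmetry types, at every fixed angular momentum that occurs. For lifetimes and widths this settles the question left open in [2]. The count in (ii) has the order of the Weyl count for the $k$ internal degrees of freedom in the same energy window. Part (iii) gives a precise sense in which these scars belong to the manifold and not to a periodic orbit.

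***A lower bound for the width.*** Suppose now that $\Sigma_I$ is bounded. Suppose also that a smooth family of quadratic forms $b_z(w)$ satisfies
$$\dot b\ge2\mu|b|+c_0|w|^2,\qquad\mu,c_0>0, \tag{7}$$
along the linearized flow over the closure of $\Sigma_I$. This is the usual quadratic-form criterion for uniform transverse hyperbolicity with rates above $\mu$. Nothing is assumed about the internal motion.

**Theorem 3.** *Under (7), every unit vector $\psi$ in the domain of $H$ that lives in $\Sigma_I\times\{|w|\le r\}$ satisfies, for all real $E$,*
$$\|(H-E)\psi\|\ge\big(\pi\mu/\theta-o(1)\big)\,\hbar/\ell .$$

For normally hyperbolic trapped sets the order $\hbar/\ell$ follows from Nonnenmacher and Zworski [10], without an explicit constant. We use a logarithmic escape function of the kind found there and in [11]. We combine it with the tangent multiplier from the classical proof of Wirtinger's inequality.

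*Proof.* For a symmetric smoothing operator $\hat Y$, the Cauchy–Schwarz inequality gives
$$\hbar^{-2}\|(H-E)\psi\|^2\ge\langle\psi,\tfrac i\hbar[H,\hat Y]\psi\rangle-\|\hat Y\psi\|^2. \tag{8}$$
We construct the Weyl symbol of $\hat Y$ on the set $\mathcal U$ where $z$ is near $\overline{\Sigma_I}$ and $|w|\le3r$. Dots now denote derivatives along the full flow. On $\mathcal U$, (7) still holds with a smaller $c_0$, and $|\dot w|\le C|w|$.

Let $R$ be large and fixed, and put $\rho^2=R^2\hbar+|w|^2$ and $\nu=b/\rho^2$. Then $\dot\nu\ge(c_0-C|\nu|)|w|^2/\rho^2$. So there is $\varepsilon>0$, independent of $R$, such that
$$\dot\nu\ge c_0|w|^2/2\rho^2\qquad\text{for }|\nu|\le3\varepsilon .$$
Take smooth odd nondecreasing functions $f_1$ and $f_2$. Let $f_1=0$ on $[0,\varepsilon]$ and $f_1=1$ beyond $2\varepsilon$. Let $f_2(\nu)=\nu$ on $[0,2\varepsilon]$, with $f_2$ constant beyond $3\varepsilon$. Define
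$$\mathcal E=f_1(\nu)\log\frac{|b|}{\varepsilon R^2\hbar}+\frac{16\mu}{c_0}R^2f_2(\nu),\qquad v=\frac{\dot{\mathcal E}}{2\mu}.$$
The logarithm is nonnegative on the support of $f_1(\nu)$, so every term of $\dot{\mathcal E}$ is nonnegative. We obtain
$$v\ge1\ \text{ if }|\nu|\ge2\varepsilon,\qquad v\ge4R^2|w|^2/\rho^2\ \text{ if }|\nu|\le2\varepsilon,\qquad|\mathcal E|\le\theta\ell+O(R^2).$$

At $w=0$, where $v$ vanishes, we use the uncertainty principle. Let $\xi_0\in[0,1]$ be a fixed cutoff function of $|w|^2/R^2\hbar$ that equals 1 near zero. Take its support so small that $|w|^2\le R^2\hbar$ and $|\nu|<2\varepsilon$ on it. Put
$$s=\xi_0^2\,(|w|^2/\hbar-m).$$
On that support $v\ge2|w|^2/\hbar$, so $v-s\ge|w|^2/\hbar+m\xi_0^2$. Off it, $|w|^2/\rho^2$ is bounded below. In both cases $v-s\ge1$ for large $R$.

Fix $0<\mu'<\mu$ and put
$$\kappa=\frac{\pi\mu'}{\theta\ell},\qquad Y=\kappa\tan\frac{\kappa\mathcal E}{2\mu}.$$
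The argument of the tangent stays away from $\pm\pi/2$. Since $\dot Y=(\kappa^2+Y^2)v$,
$$\dot Y-Y^2=\kappa^2+(\kappa^2+Y^2)(v-1)\ge\kappa^2+(\kappa^2+Y^2)s .$$
On the support of $s$ we have $Y=O(\kappa^2R^2)$. So, for small $\hbar$,
$$a=\kappa^{-2}(\dot Y-Y^2)-1-s+R^{-2}\ge0\quad\text{on }\mathcal U. \tag{9}$$

We quantize (9) in the Weyl calculus for the metric $dz^2+dw^2/\rho^2$ [12]. Let $S(\varpi)$ be the class of symbols whose derivatives $\partial_z^i\partial_w^j$ are $O(\varpi\rho^{-j})$. The metric is admissible uniformly in $R$ and $\hbar$, and on $\mathcal U$ each order of the calculus gains $\hbar/\rho^2\le R^{-2}$. The Fefferman–Phong inequality [12, Theorem 18.6.8] states that a nonnegative symbol in $S(\rho^4/\hbar^2)$ has a quantization bounded below by a constant depending only on its seminorms.

The definitions give $\nu\in S(1)$, $Y\in S(\kappa)$ and
$$\mathcal E,\ v,\ a\in S\big(R^2+\log(\rho^2/R^2\hbar)\big).$$
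These bounds are uniform in $R$ once $\hbar$ is small enough. In particular $R^2a\in S(\rho^4/\hbar^2)$.

Let $0\le\xi\in S(1)$ be supported in $\mathcal U$ and equal to 1 for $z$ near $\overline{\Sigma_I}$ and $|w|\le2r$. Put $\hat Y=\operatorname{Op}(\xi Y)$. Then:

- $\operatorname{Op}(\xi a)\ge-CR^{-2}$, by the Fefferman–Phong inequality.
- $\operatorname{Op}(s)\ge-CR^{-2}$. Indeed $\operatorname{Op}(|w|^2/\hbar-m)\ge0$, being a shifted harmonic oscillator. Multiplying it on both sides by $\operatorname{Op}(\xi_0)$ gives $\operatorname{Op}(s)$ up to a symbol in $S(\hbar/\rho^2)$, because the Poisson brackets vanish.
- $\hat Y^2=\operatorname{Op}(\xi^2Y^2)+O(\kappa^2R^{-2})$.
- $\frac i\hbar[H,\hat Y]=\operatorname{Op}(\xi\dot Y+\dot\xi Y)+O(\hbar^{1/2})$, since the next Moyal term has size $\hbar^2\rho^{-3}$.

Terms supported where $\xi\ne1$ contribute $O(\hbar^\infty)$, because $\psi$ lives at distance at least $r\gg\sqrt\hbar$ from that set. The right side of (8) is therefore at least $\kappa^2(1-CR^{-2})-O(\hbar^{1/2})$. Let $\hbar\to0$, then $R\to\infty$, and then $\mu'\to\mu$. ∎

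Suppose in particular that $\partial_y^2V=-\Lambda^2\mathbb 1$ on $\Sigma_I$, with $\Lambda>0$. The transverse exponent is then $\Lambda$, and $b=y\cdot p_y$ satisfies (7) for every $\mu<\Lambda$. Theorem 2, with trivial $G$, and Theorem 3 now match. The least width constant in a tube of radius $\hbar^{(1-\theta)/2}$ is exactly $\pi\Lambda/\theta$, whatever the internal potential and the higher-order couplings. The time in Theorem 1 is then optimal too, since a longer time would give narrower states.

To sum up, the mechanism proposed in [2] holds for the full quantum dynamics. The transverse exponent alone guarantees a lifetime and a scar width, in every symmetry sector and far beyond the Ehrenfest time of the internal motion.

Several questions remain open. The scar states are quasimodes, and we make no claim about individual eigenfunctions or about the size of individual revivals. For (1) we have not computed $\Lambda$ or determined how the weight divides between the central region and the channels, and Theorem 3 does not apply. When the transverse rates vary, the two bounds differ, and we do not know whether an averaged exponent gives the true constant.

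---

[1] E. J. Heller, Phys. Rev. Lett. **53**, 1515 (1984).

[2] T. Papenbrock, T. H. Seligman and H. A. Weidenmüller, Phys. Rev. Lett. **80**, 3057 (1998); arXiv:chao-dyn/9701008.

[3] T. Prosen, Phys. Lett. A **233**, 332 (1997); T. Papenbrock and T. Prosen, Phys. Rev. Lett. **84**, 262 (2000); Q. Hummel, K. Richter and P. Schlagheck, Phys. Rev. Lett. **130**, 250402 (2023).

[4] E. G. Vergini and D. Schneider, J. Phys. A **38**, 587 (2005).

[5] S. Eswarathasan and S. Nonnenmacher, *Strong scarring of logarithmic quasimodes*, arXiv:1507.08371.

[6] S. Eswarathasan and L. Silberman, *Scarring of quasimodes on hyperbolic manifolds*, arXiv:1609.04912.

[7] J.-F. Bony, N. Burq and T. Ramond, *Minoration de la résolvante dans le cas captif*, arXiv:1009.6070; S. Dyatlov and A. Waters, *Lower resolvent bounds and Lyapunov exponents*, arXiv:1508.04051.

[8] R. Taboada, *Long-time propagation of coherent states in a normally hyperbolic setting*, arXiv:2602.22834.

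[9] G. A. Hagedorn, Ann. Phys. **135**, 58 (1981); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[10] S. Nonnenmacher and M. Zworski, *Decay of correlations for normally hyperbolic trapping*, arXiv:1302.4483.

[11] J. Sjöstrand and M. Zworski, Duke Math. J. **137**, 381 (2007).

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Secs. 18.4–18.6.
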